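\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\D{{\cal D}}
\def\EE{{\mathbb E}}

\begin{document}

\title{Shallow Partitions for Semi-algebraic Ranges\\ without Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Let $P$ be a set of $n$ points in $\reals^d$. A shallow partition splits
$P$ into $O(r)$ subsets of about $n/r$ points, each enclosed in a simple
cell, so that a range containing at most $n/r$ points crosses few cells.
The Extended Partition Theorem of Sharir and Shaul~\cite{SS} provides such
partitions for semi-algebraic ranges, and underlies their data structures
for range emptiness, range reporting, and ray shooting amid balls. Its
proof rests on shallow cuttings, and through them on $\eps$-nets and on the
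exponential decay lemma. We give a short, self-contained proof that uses
none of these tools. Each cell of the partition is found by looking at the
cell that contains a random point, in the decomposition induced by a random
sample of ranges. The proof also reduces the additive term $\log r\log|Q|$
in the crossing number to $\log|Q|$, where $Q$ is the test set.
\end{abstract}

\section{Introduction}

This paper gives a simple proof of the Extended Partition Theorem of Sharir
and Shaul \cite[Theorem~3.2]{SS}, which carries Matou\v{s}ek's partition
theorem for shallow halfspaces~\cite{Ma:rph} over to semi-algebraic ranges.

\paragraph{Partitions for shallow ranges.}
The theorem starts from a finite {\em test set} $Q$ of ranges, each
containing at most $n/r$ of the $n$ input points, such that the space left
uncovered by any $m$ of them decomposes into $\zeta(m)$ simple cells. It
produces a partition of size $O(r)$ in which a test range crosses about
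$r/\zeta^{-1}(r)$ cells. The same then holds for any query range covered by
a few test ranges.

The proof in \cite{SS} first builds a {\em shallow cutting}. It decomposes
the complement of the union of a random sample, refines every cell that is
crossed too often by means of a second sample (an $\eps$-net), and clips
the new cells. The size of the result is controlled by the exponential
decay lemma of Chazelle and Friedman~\cite{CF}, in the form given by
Agarwal, Matou\v{s}ek, and Schwarzkopf~\cite{AMS}. An iterative reweighting
procedure then partitions half of the points, building a weighted cutting
at every step. This is repeated in $O(\log r)$ phases.

\paragraph{Our results.}
The effort in constructing a cutting goes into making {\em all} its cells
good, yet each reweighting step keeps only one of them. We find that cell
directly. Draw $t$ random ranges and one random input point. With
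probability at least $1/2$, the point falls in a cell that contains many
input points. By symmetry, the last range drawn destroys the cell of the
point with probability only $O(1/t)$. Hence some cell has many points and
meets few ranges. This is Lemma~\ref{lem:cell}, and one pass of reweighting
turns it into the theorem. Neither step invokes an outside result.

The proof in \cite{SS} relies on two conventions that are not spelled out
in its statement: the decompositions are locally defined, as the
exponential decay lemma requires, and $\zeta$ grows regularly. We state
both in Section~\ref{sec:prelim}, and show by examples in
Section~\ref{sec:part} that the earlier proof needs them. We use the second
only to evaluate a sum. We also show that dropping the first costs at most
a factor of $\log r$, which affects none of the applications in \cite{SS}.

\paragraph{Related work.}
Both of our ingredients are classical. Iterative reweighting comes from
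Welzl~\cite{We} and Chazelle and Welzl~\cite{CW}. We use it as
Matou\v{s}ek~\cite{Ma:ept} does, with a parameter that decreases as points
are removed, and this accounts for the smaller additive term. The symmetry
argument is backwards analysis~\cite{Se}, in the form of the sampling lemma
of G\"artner and Welzl~\cite{GW}. Bounds of this kind on expected conflict
sizes go back to Clarkson and Shor~\cite{CS}, and Clarkson~\cite{Cl}
combines one with reweighting to solve linear programs. Our contribution is
the observation that this argument, applied at a random input point, can
replace the shallow cutting altogether.

The other proofs of shallow partition theorems that we know of, including
that of Chan~\cite{Ch} and the recent one of Liu~\cite{Liu}, use cuttings.
Csik\'os and Mustafa~\cite{CM} partition abstract set systems by sampling
and reweighting, without cuttings. Their crossing bound contains a factor
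of $n/r$, so it is nontrivial only when the subsets are small. Polynomial
partitioning, as noted in \cite{AES}, does not give better bounds for
substructures such as the complement of a union.

\section{Preliminaries and notations}
\label{sec:prelim}

\paragraph{Ranges and elementary cells.}
A {\em range} is a semi-algebraic subset of $\reals^d$ of constant
description complexity. It is {\em $k$-shallow}, for a given point set $P$,
if it contains at most $k$ points of $P$. Following \cite{AM,SS}, an
{\em elementary cell} is a relatively open semi-algebraic set of constant
description complexity that is homeomorphic to a ball of some dimension. In
particular, $\reals^d$ is an elementary cell. An {\em elementary cell
partition} of $P$, of size $m$, is a partition of $P$ into subsets
$P_1,\ldots,P_m$, together with elementary cells $\sigma_j\supseteq P_j$,
which may overlap.

A range {\em meets} a cell if the two intersect, and {\em crosses} the cell
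if it meets it without containing it. We will bound the number of cells
that a range meets, and thus also the number that it crosses. For a set $Q$
of ranges, $Q_\sigma$ denotes the set of those that meet $\sigma$.

\paragraph{Decompositions.}
A {\em decomposition scheme} for a finite set $Q$ of ranges assigns to each
$R\subseteq Q$ a partition $\D(R)$ of $\reals^d\setminus\bigcup R$ into
elementary cells, with $\D(\emptyset)=\{\reals^d\}$. The scheme is
{\em local} if the following holds for some constant $b$.
\begin{quote}
(L)\quad For every $R\subseteq Q$ and $\tau\in\D(R)$, there are at most $b$
ranges $q\in R$ with $\tau\notin\D(R\setminus\{q\})$.
\end{quote}
This follows from the usual assumption of geometric random sampling, under
which the exponential decay lemma is proved in \cite{AMS}. There each
$\tau\in\D(R)$ has a defining set of at most $b$ ranges of $R$, and $\tau$
belongs to $\D(R')$ for every $R'\subseteq R$ that contains this set.

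\paragraph{The function $\zeta$.}
Throughout, $\zeta\ge 1$ is a nondecreasing function on the positive
integers with $\zeta(m)=\Omega(m)$. We fix an integer constant $a>2$ such
that
\begin{equation}\label{eq:a}
2(\zeta(m)+m)\le a\zeta(m) \qquad\mbox{for all $m\ge1$}.
\end{equation}
Let $\zeta^{-1}(x)$ be the largest integer $m\ge 1$ with $\zeta(m)\le x$,
or $1$ if there is none. We say that $\zeta$ has {\em growth exponent} $k$
if, for some constant $0<c\le 1$,
\begin{equation}\label{eq:growth}
\zeta(v)/v^k\ \ge\ c\,\zeta(u)/u^k \qquad\mbox{whenever $u\le v$}.
\end{equation}
The conditions $\zeta(m)=\Omega(m^{1+\eps})$ and $\zeta(m)=\Omega(m)$ are
used in \cite{SS} in this uniform sense, with $k=1+\eps$ and $k=1$,
respectively. For example, $Cm^k$ has growth exponent $k$, with or without
additional logarithmic factors.

\section{Partitions for shallow semi-algebraic ranges}
\label{sec:part}

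\begin{theorem}[Extended Partition Theorem]\label{thm:part}
Let $P$ be a set of $n$ points in $\reals^d$, let $2\le r\le n$, and put
$s=\lceil n/r\rceil$. Let $\Gamma$ be a family of ranges, and let $Q$ be a
finite nonempty set of ranges, not necessarily from $\Gamma$, such that:
\begin{itemize}
\item[(i)] every range of $Q$ is $(n/r)$-shallow;
\item[(ii)] $Q$ has a local decomposition scheme with
$|\D(R)|\le\zeta(|R|)$ for all nonempty $R\subseteq Q$;
\item[(iii)] every $(n/r)$-shallow range of $\Gamma$ lies in a union of at
most $\delta$ ranges of $Q$, for a constant $\delta$.
\end{itemize}
Then $P$ has an elementary cell partition of size at most $r$, with
$s\le|P_j|<2s$ for all $j$, in which every $(n/r)$-shallow range of
$\Gamma$ meets
\begin{equation}\label{eq:main}
O\Bigl(\log|Q|+\sum_{1\le i\le r}\frac{1}{\zeta^{-1}(i)}\Bigr)
\end{equation}
cells. This is $O(r/\zeta^{-1}(r)+\log|Q|)$ if $\zeta$ has growth exponent
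$1+\eps$ for a fixed $\eps>0$, and $O(r\log r/\zeta^{-1}(r)+\log|Q|)$ if it
has growth exponent $1$.
\end{theorem}

The following lemma supplies the cells, one at a time.

\begin{lemma}\label{lem:cell}
Let $Q$ satisfy (ii), let $\mu$ be a probability distribution on $Q$, and
let $s,t$ be positive integers. Let $X$ be a finite set of at least
$2(\zeta(t)+t)s$ points, at most $s$ of which lie in any one range of $Q$.
Then there is an elementary cell $\sigma$ with
$$
|\sigma\cap X|\ge s \qquad\mbox{and}\qquad \mu(Q_\sigma)\le\frac{2b+1}{t}.
$$
\end{lemma}

\noindent{\it Proof.}
Draw a point $p$ uniformly from $X$ and ranges $q_1,\ldots,q_t$ from $\mu$,
all independently. Put $R=\{q_1,\ldots,q_t\}$ and
$R_i=\{q_j\mid j\ne i\}$. Call an index $i$ {\em essential} if $p$ lies in
a cell of $\D(R)$ that does not belong to $\D(R_i)$. In that case
$R_i\ne R$, so $q_i$ was drawn only once and $R_i=R\setminus\{q_i\}$. Since
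$p$ lies in at most one cell of $\D(R)$, (L) shows that at most $b$ indices
are essential. By symmetry, the index $t$ is essential with probability at
most $b/t$.

Call a cell {\em heavy} if it contains at least $s$ points of $X$. Let $H$
be the event that $p$ lies in a heavy cell of $\D(R_t)$, and denote that
cell by $\sigma$. Whatever $R_t$ is, its ranges cover at most $ts$ points
of $X$, and the non-heavy cells of $\D(R_t)$ contain at most $\zeta(t)s$
more. Hence $\Pr[H]\ge 1/2$.

Suppose that $H$ occurs and that $q_t$ meets $\sigma$. If $p\notin q_t$,
then $p$ lies in some cell $\tau$ of $\D(R)$. This cell avoids $q_t$, so
$\tau\ne\sigma$. As $\sigma$ is the only cell of $\D(R_t)$ containing $p$,
the index $t$ is essential. Now $H$ and $\sigma$ are independent of $q_t$,
and $\Pr[p\in q_t]\le s/|X|\le 1/(2t)$. Therefore
\begin{align*}
\tfrac12\,\EE\bigl[\mu(Q_\sigma)\mid H\bigr]
&\le \Pr[\mbox{$H$ occurs and $q_t$ meets $\sigma$}]\\
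&\le \Pr[p\in q_t]+\Pr[\mbox{$t$ is essential}]
\ \le\ \frac{1}{2t}+\frac{b}{t}.
\end{align*}
Some heavy cell $\sigma$ thus satisfies $\mu(Q_\sigma)\le(2b+1)/t$.
$\Box$

\paragraph{Proof of Theorem~\ref{thm:part}.}
Put $m=\lfloor n/s\rfloor\le r$, and give each range of $Q$ weight $1$. We
construct the pairs $(P_j,\sigma_j)$ for $j=m,m-1,\ldots,1$. At the start
of step $j$, the set $X$ of unassigned points will have size
$n-(m-j)s\ge js$.

If $\lfloor j/a\rfloor\ge\zeta(1)$, put
$t_j=\zeta^{-1}(\lfloor j/a\rfloor)$. By (\ref{eq:a}) we have
$2(\zeta(t_j)+t_j)\le a\zeta(t_j)\le j$. In view of (i),
Lemma~\ref{lem:cell} applies to $X$ and $t_j$, with $\mu$ proportional to
the current weights, and we let $\sigma_j$ be the cell it provides. In the
remaining $O(1)$ steps, which include $j=1$, we take $\sigma_j=\reals^d$.
For $j>1$ let $P_j$ consist of any $s$ points of $X\cap\sigma_j$. For $j=1$
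let $P_1=X$, so that $s\le|P_1|<2s$. We end each step by doubling the
weight of every range that meets $\sigma_j$.

A step that uses the lemma multiplies the total weight by at most
$1+(2b+1)/t_j$, and any other step at most doubles it. A range of $Q$ that
meets $\kappa$ of the cells has final weight $2^\kappa$. Hence
$$
2^\kappa\ \le\ 2^{O(1)}\,|Q|\prod_j\Bigl(1+\frac{2b+1}{t_j}\Bigr)
\ \le\ 2^{O(1)}\,|Q|\,
\exp\Bigl(a(2b+1)\sum_{1\le i\le r}\frac{1}{\zeta^{-1}(i)}\Bigr),
$$
where the product is over the steps that use the lemma. The last inequality
holds because each $i$ equals $\lfloor j/a\rfloor$ for at most $a$ values
of $j$. Taking logarithms gives (\ref{eq:main}) for the ranges of $Q$. A
cell met by an $(n/r)$-shallow range of $\Gamma$ is also met by one of the
at most $\delta$ ranges that cover it, so (\ref{eq:main}) holds for such
ranges too.

It remains to evaluate the sum when $\zeta$ has growth exponent $k$. Let
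$i\le r$, $u=\zeta^{-1}(i)$, and $v=\zeta^{-1}(r)$. If $u<v$, then
$\zeta(u+1)>i$ and $\zeta(v)\le r$, so (\ref{eq:growth}), applied to $u+1$
and $v$, gives $v\le 2u\,(r/(ci))^{1/k}$. This also holds when $u=v$. Thus
$$
\sum_{1\le i\le r}\frac{1}{\zeta^{-1}(i)}
\ \le\ \frac{2}{c^{1/k}\,\zeta^{-1}(r)}\sum_{1\le i\le r}(r/i)^{1/k},
$$
and the last sum is $O(r)$ for $k>1$ and $O(r\log r)$ for $k=1$.
$\Box$

\paragraph{Discussion.}
The proof is now complete. The next two examples explain why the statement
in \cite{SS} has to be read with the conventions of
Section~\ref{sec:prelim}.

(a) Without locality, the exponential decay used in \cite[Lemma~3.1]{SS}
fails. Let $Q$ consist of $N\gg r$ vertical lines in the plane. Decompose
the complement of any $m$ of them into slabs, and cut the slab that
contains the most lines of $Q$ by $m$ horizontal lines. This gives $3m+1$
cells, of which $2m+1$ lie in that slab. For a random sample of $r$ lines,
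the fullest slab contains $\Omega((N/r)\log r)$ lines with high
probability. So more than half of the cells are crossed by that many
ranges.

(b) The proof in \cite{SS} arrives at the sum
$\sum_i (r/2^i)/\zeta^{-1}(r/2^i)$, which is the sum in (\ref{eq:main})
with its terms grouped dyadically. Passing to the closed forms requires
more than a pointwise lower bound on $\zeta$. Let $Q=\Gamma$ consist of $M$
horizontal and $M$ vertical lines, and take
$\zeta(m)=4\max\{\min(m,M)^2,\,m^{3/2}\}$. Then $\zeta(m)\ge m^{3/2}$ and
$\zeta(2m)\le4\zeta(m)$, for every $M$. Let $r=8M^2$ and $n=2r$. Place one
point in each of $M^2$ faces of the grid, and all the other points in one
further face. In any partition into subsets of size between $n/r$ and
$2n/r$, at least $M^2/4$ subsets have points in two different faces. Cells
are connected, so some line crosses at least $M/8$ of them. On the other
hand, $r/\zeta^{-1}(r)=O(M^{2/3})$.

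\paragraph{Arbitrary decompositions.}
If nothing is known about the decompositions except their size, a slightly
weaker bound still holds. This is the only place where we use an outside
result.

\begin{theorem}\label{thm:any}
If the scheme in (ii) is not assumed to be local, then
Theorem~\ref{thm:part} holds with the sum in (\ref{eq:main}), and hence the
first term of each closed form, multiplied by $\log r$.
\end{theorem}

\noindent{\it Proof.}
We use the $\eps$-net theorem~\cite{HW} in the following form
\cite[Chapter~10]{Ma:book}. For a set system of bounded VC-dimension on a
finite set $Q$, a probability distribution $\mu$ on $Q$, and an integer
$t\ge1$, some $R\subseteq Q$ of size at most $t$ intersects every set of
measure greater than $C\log(2t)/t$, where $C$ depends only on the
VC-dimension. By quantifier elimination, ``$q$ meets $\sigma$'' is a
semi-algebraic condition of constant complexity on the parameters of $q$
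and $\sigma$, so the sets $Q_\sigma$ form such a system.

Take this $R$ in the setting of Lemma~\ref{lem:cell}. The ranges of $R$ and
the non-heavy cells of $\D(R)$ contain at most $(t+\zeta(t))s<|X|$ points
of $X$, so $\D(R)$ has a heavy cell $\sigma$. Since
$Q_\sigma\cap R=\emptyset$, we get $\mu(Q_\sigma)\le C\log(2t)/t$. Use this
in place of Lemma~\ref{lem:cell} in the proof of Theorem~\ref{thm:part},
noting that $2t_j\le j\le r$.
$\Box$

\paragraph{Partition trees and applications.}
Write $O^*(\cdot)$ for a bound that holds with an arbitrarily small
$\eps>0$ added to the exponent. In every application in \cite{SS}, $|Q|$ is
polynomial in $r$ and $\zeta(m)=O^*(m^k)$ for some $k\ge1$. The partition
trees built there need only a crossing number of $O^*(r^{1-1/k})$, for a
large constant $r$. Either of our theorems gives this bound, and with
Theorem~\ref{thm:any} there is no need to check locality. For constant $r$
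and $|Q|$, and given the decompositions, the partition can be computed in
$O(n)$ time by trying all cells of all the $\D(R)$ at each step. The test
sets and the query procedures of \cite{SS} can then be used unchanged.

\section{Conclusion}

We have derived the Extended Partition Theorem from one symmetry argument
and one pass of reweighting. The proof of Theorem~\ref{thm:part} makes no
use of semi-algebraicity, so it applies to any ranges and cells that admit
a local decomposition scheme. We do not know whether the extra logarithmic
factor in Theorem~\ref{thm:any} is necessary for schemes that are not
local.

\end{document}
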